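\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rS}{\mathrel{S}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\nTB}{\textsc{ETri}-nB}

\title{How many limiting profiles does\\ \textsc{Electre Tri}-nB need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Electre Tri}-nB sorts alternatives by comparing them with several limiting profiles. Bouyssou, Marchant and Pirlot showed that its pseudo-conjunctive version, and an idealization of it called Model $(E)$, yield exactly the linear partitions. With $n$ attributes and $m$ levels on each, their representation uses up to $w=\Theta(m^{n-1}/\sqrt n)$ profiles. We show that $O(w/n)$ profiles always suffice when profiles may take values between the levels. This holds for Model $(E)$, for the original method, and for their pseudo-disjunctive counterparts. For Model $(E)$ this order is optimal, for all $m\ge3$ and $n\ge2$. When profiles must themselves be alternatives, the optimal order is $w$ and, for fixed $m\ge 3$, the optimal number is $(1-o(1))w$. Under the same restriction, the pseudo-disjunctive method does not yield all linear partitions, which answers a question of these authors.
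\end{abstract}

\section{Introduction}

The \textsc{Electre Tri} methods assign alternatives, described by their evaluations on several criteria, to ordered categories. In the first of them (Roy and Bouyssou, 1993), the frontier between two categories is one \emph{limiting profile}, with which alternatives are compared through an outranking relation. In \textsc{Electre Tri}-nB (\nTB), due to Fern\'andez et al.\ (2017), the frontier is a set of profiles. Both methods have a pseudo-conjunctive (pc) and a pseudo-disjunctive (pd) version.

Bouyssou, Marchant and Pirlot (2023), henceforth BMP, analyzed \nTB-pc through a conjoint measurement model, Model $(E)$. Their main theorem says that a twofold partition of a finite product set has a representation in this model iff it satisfies the linearity condition of Goldstein (1991). Their representation has one profile for each minimally acceptable alternative. With $n$ attributes and $m$ levels on each, it may thus have $w$ profiles, where $w$ is the largest size of an antichain in the product of the scales.

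This theorem leaves two questions open. The first is how many profiles are really needed. The case of one profile was characterized by Bouyssou and Marchant (2007), and that of two profiles with unanimity was studied by Bouyssou et al.\ (2022). We know of no general bound better than $w$. The second is whether the theorem extends to the pd version. Bouyssou et al.\ (2025) showed that it fails for Model $(F)$, the pd analogue of Model $(E)$, and asked whether \nTB-pd is equivalent to either model.

Both answers depend on where the profiles may lie. In the method, they are vectors of real numbers; we call such profiles \emph{free}. In the axiomatic literature, they belong to the set being partitioned; we call such profiles \emph{internal}. Our main finding is that linearity is equivalent to the existence of a representation with $O(w/n)$ free profiles, in each of Model $(E)$, Model $(F)$, \nTB-pc and \nTB-pd (Theorem~\ref{th:main}). For Model $(E)$, this order cannot be improved (Theorem~\ref{th:lower}), and internal profiles allow asymptotically no saving at all (Theorem~\ref{th:rigid}). With internal profiles, \nTB-pd is equivalent to neither $(E)$ nor $(F)$ (Proposition~\ref{prop:pd}).

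Two earlier ideas enter the upper bound. Olsen (2017) bounded the dimension of simple games by treating together the extremal coalitions that lie in a Hamming ball. Gunby et al.\ (2022) proved that an antichain of $\{0,1\}^n$ with minimum distance $2r+1$ has $O_r(2^nn^{-r-1/2})$ elements. Our Lemma~\ref{lem:energy} is a counting relative of their theorem and, like their proof, compares upward and downward moves from the antichain.

Section~\ref{se:def} describes the method and Section~\ref{se:not} the framework. The three theorems are proved in Section~\ref{se:main}. Section~\ref{se:ext} deals with two variants, and Section~\ref{se:disc} with what remains open.

\section{\nTB: definitions and an example}\label{se:def}

\subsection{The method}

Identify alternatives and profiles with their evaluation vectors in $\mathbb R^n$. Criterion $i$ has a weight $\omega_i\ge0$, with $\sum_i\omega_i=1$, and thresholds $0\le qt_i\le pt_i<vt_i$. The index $c_i(x,y)$ equals $1$ when $y_i-x_i\le qt_i$, equals $0$ when $y_i-x_i>pt_i$, and decreases linearly in between. The index $d_i(x,y)$ equals $0$ when $y_i-x_i\le pt_i$, equals $1$ when $y_i-x_i\ge vt_i$, and increases linearly in between. With $c=\sum_i\omega_ic_i$, the credibility index of \textsc{Electre}~III is
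\begin{equation}\label{eq:sigma}
\sigma(x,y)=c\prod_{i:\,d_i>c}\frac{1-d_i}{1-c}.
\end{equation}
Given $\lambda\in[1/2,1]$, $x$ \emph{outranks} $y$, written $x\rS y$, if $\sigma(x,y)\ge\lambda$. In the simpler relation of \textsc{Electre}~I, $qt_i=pt_i$, and $x\rS y$ means that $c\ge\lambda$ and $y_i-x_i\le vt_i$ for all $i$. Unless we say otherwise, \nTB{} uses \eqref{eq:sigma}.

Let $P$ be the asymmetric part of $S$, and let $\Pro$ be a finite set of profiles, no two of which are related by $P$. The pc and pd rules define the acceptable set $\A$ and its complement $\U$ by, respectively,
\begin{align}
x\in\A&\iff x\rS p\text{ for some }p\in\Pro,\text{ and }q\rP x\text{ for no }q\in\Pro,\label{eq:pc}\\
x\in\U&\iff p\rP x\text{ for some }p\in\Pro,\text{ and }x\rP q\text{ for no }q\in\Pro.\label{eq:pd}
\end{align}

\subsection{An example}

Take the alternatives in $\{0,1,2\}^4$ and the \textsc{Electre}~I relation with equal weights, $\lambda=3/4$, $qt_i=pt_i=0$ and $vt_i=1/8$. An alternative outranks $p=(1.1,\,0.1,\,1.1,\,0.5)$ iff it dominates one of
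\[
(1,1,2,1),\qquad(2,0,2,1),\qquad(2,1,1,1).
\]
Thus $p$ does the work of three unanimous profiles. Its fractional parts select the criteria on which a failure is tolerated, and another profile may select others. Moreover, $p$ only outranks alternatives dominated by $(1,0,1,0)$, so that the second clause of \eqref{eq:pc} does no harm. We shall show that, in the same way, a large set of minimally acceptable alternatives can be handled in large groups.

\section{Notation and framework}\label{se:not}

\subsection{The setting}

We follow BMP. Let $N=\{1,\dots,n\}$, $n\ge2$, and let $\langle\A,\U\rangle$ be a partition of the finite set $X=\prod_{i\in N}X_i$ into two nonempty sets. Write $x_i\succsim_iy_i$ if $(y_i,a_{-i})\in\A$ implies $(x_i,a_{-i})\in\A$ for all $a_{-i}$. The equivalence classes of the symmetric part of $\succsim_i$ are the \emph{levels} of attribute $i$. Every attribute is supposed to be \emph{influential}, i.e., to have at least two levels. The partition is \emph{linear} if every $\succsim_i$ is complete.

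Let $[m]=\{0,\dots,m-1\}$. To build a representation of a linear partition, we may treat equivalent elements alike and number the levels. Then $X=\prod_i[m_i]$, and $\A$ is an up-set for the componentwise order $\ge$, called dominance. Its minimal elements form an antichain $\A_*$. We write $e_i$ for the $i$th unit vector, $\one_I=\sum_{i\in I}e_i$ and $\|x\|=\sum_ix_i$.

\subsection{Antichains in products of chains}

Let $w=w(m,n)$ be the largest size of an antichain in $[m]^n$. By de Bruijn et al.\ (1951), $[m]^n$ can be partitioned into $w$ chains, and $w$ is the size of the middle layer
\[
L=\{x\in[m]^n:\|x\|=h\},\qquad h=\lfloor n(m-1)/2\rfloor .
\]
For an absolute constant $C_0$, we have (Anderson, 1987, Ch.~4)
\begin{equation}\label{eq:w}
\tfrac38\,m^{n-1}/\sqrt n\;\le\;w\;\le\;C_0\,m^{n-1}/\sqrt n .
\end{equation}
The constant $3/8$ comes from Chebyshev's inequality, which puts three quarters of the points in at most $2m\sqrt n$ layers.

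\section{Main results}\label{se:main}

\subsection{Definitions}

\begin{definition}\label{def:E}
A \emph{free representation} of $\langle\A,\U\rangle$ in Model $(E)$ consists of:
\begin{itemize}
\item for each $i$, a finite set $Y_i\supseteq X_i$ and two semiorders $S_i\subseteq U_i$ on $Y_i$, with asymmetric parts $P_i\supseteq V_i$, both compatible with a weak order $W_i$ (these relations are preserved when the first argument goes up, or the second goes down, in $W_i$);
\item a family $\F\subseteq2^N$, closed under taking supersets, which defines $S$ by
\[
x\rS y\iff\{i:x_i\mathrel{S_i}y_i\}\in\F\text{ and }y_i\mathrel{V_i}x_i\text{ for no }i;
\]
\item a set $\Pro\subseteq\prod_iY_i$ of profiles, no two related by $P$, such that \eqref{eq:pc} holds for all $x\in X$.
\end{itemize}
The representation is \emph{internal} if $Y_i=X_i$ for all $i$. Model $(F)$ is obtained by replacing \eqref{eq:pc} with \eqref{eq:pd}.
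\end{definition}

A representation in \nTB{} includes criteria $g_i:X_i\to\mathbb R$. Its profiles are arbitrary real vectors in the free case, and evaluation vectors of elements of $X$ in the internal case. In all these models, an internal profile is acceptable.

The representations considered by BMP are the internal ones. Let $K_{\rm int}(m,n)$ be the least $k$ such that every linear partition with $n$ attributes, each having at most $m$ levels, has an internal representation in Model $(E)$ with at most $k$ profiles. Define $K_{\rm free}(m,n)$ likewise. The theorem of BMP, in which $S$ is dominance and $\Pro=\A_*$, gives $K_{\rm free}\le K_{\rm int}\le w$.

\begin{definition}
Let $\Gamma$ be a graph on $N$. A \emph{$\Gamma$-sunflower} is a nonempty set $\{y-\one_I:I\in\mathcal I\}$, where $y\in\mathbb Z^n$, the union $J$ of the \emph{petals} $I\in\mathcal I$ is a proper subset of $N$, and the petals are
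\begin{itemize}
\item either singletons, no two of which are adjacent in $\Gamma$ (we then speak of a \emph{star}),
\item or edges of $\Gamma$ that lie in distinct connected components.
\end{itemize}
\end{definition}

Call a subset of $N$ \emph{small} if it has at most one element or is an edge of $\Gamma$. A subset of $J$ is small iff it is contained in a petal. Hence, letting $z=y-\one_J$, a point $x\in\mathbb Z^n$ dominates a member of the sunflower iff
\begin{equation}\label{eq:sun}
x\ge z\quad\text{and}\quad\Phi(x)=\{i\in J:x_i=z_i\}\text{ is small.}
\end{equation}

\subsection{Sunflowers in antichains}

The first lemma says that a large antichain contains many pairs of close points.

\begin{lemma}\label{lem:energy}
There are absolute constants $c_0\in(0,1)$ and $n_0$ with the following property. Let $n\ge n_0$, $m\ge2$ and $\sqrt n\le\ell<n/2$. Let $H$ be the edge set of a $D$-regular bipartite graph, $D\ge1$, between disjoint sets $G^1,G^2\subset N$ of size $\ell$. Let $B\subseteq[m]^n$ be an antichain with $|B|\ge w/n$, and put $f(y)=|\{I\in H:y-\one_I\in B\}|$. Then
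\[
\sum_{y\in\mathbb Z^n}f(y)^2\;\ge\;c_0\sqrt{\ell/n}\;\frac{|B|^2|H|^2}{w}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the up-set of $[m]^n$ generated by $B$, let $G=G^1\cup G^2$, and let $T$ be the set of integers in $[m/4,3m/4]$. We have $T\subseteq\{1,\dots,m-1\}$ and $|T|\ge m/3$. For $x\in[m]^n$, call $(x-e_i,x)$ a \emph{step} if $i\in G$ and $x_i\in T$. Call $(x-\one_I,x)$ an \emph{arc}, with head $x$, if $I\in H$ and $x_i\in T$ for both $i\in I$. A step or an arc is \emph{crossing} if exactly one of its ends is in $\mathcal C$.

\emph{There are few crossing arcs.} On a line parallel to axis $i$, the set $\mathcal C$ has the form $\{x_i\ge t\}$ with $0\le t\le m$, and $\sum_{s=t}^{m-1}(2s-m+1)=t(m-t)$. This number is nonnegative, and is at least $3m^2/16$ if $t\in T$. So, by the Cauchy--Schwarz inequality, the number $\beta$ of crossing steps satisfies
\[
\frac{3m^2}{16}\,\beta\le\sum_{x\in\mathcal C}\sum_{i\in G}(2x_i-m+1)\le m^n\sqrt{2\ell(m^2-1)/3}\le m^{n+1}\sqrt\ell .
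\]
By \eqref{eq:w}, $\beta\le15w\sqrt{n\ell}$. Split each arc into two steps, the first along its attribute in $G^1$. A crossing arc contains a crossing step, and a step lies in at most $D=|H|/\ell$ arcs. Let $\chi(x)$ be the number of crossing arcs having $x$ as an end. As $x$ is the head of all of them or the tail of all of them, $\chi(x)\le|H|$. Hence
\begin{equation}\label{eq:chi}
\sum_x\chi(x)^2\le2|H|D\beta\le30\,|H|^2w\sqrt{n/\ell}.
\end{equation}

\emph{Most points of $B$ lie on many arcs.} Call a point \emph{good} if it is the head of at least $|H|/18$ arcs and the tail of at least $|H|/18$ arcs. The graph $H$ is a disjoint union of $D$ perfect matchings. For a uniform $x\in[m]^n$, the edges of one matching give arcs with head $x$ independently, each with probability at least $1/9$. The same is true for tails. By Hoeffding's inequality, the proportion of points that are not good is at most $2De^{-\ell/162}$. Being good depends only on the coordinates in $G\ne N$, and $B$ meets each axis-parallel line at most once. So at most $m^{n-1}ne^{-\sqrt n/162}$ points of $B$ are not good. For $n_0$ large, this is at most $w/(2n)\le|B|/2$.

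\emph{Each good point is next to many crossing arcs.} Let $a\in B$ be good. The number of pairs of disjoint edges $I,I'$ such that $(a,a+\one_I)$ and $(a-\one_{I'},a)$ are arcs is at least $\frac{|H|}{18}\bigl(\frac{|H|}{18}-2D\bigr)\ge|H|^2/400$, for $n_0$ large. For such a pair, put $x=a+\one_I-\one_{I'}$. Then $(a-\one_{I'},x)$ and $(x,a+\one_I)$ are arcs. One of them is crossing, because $a$ is minimal in $\mathcal C$. Therefore
\[
\sum_{I\in H}\bigl(\chi(a+\one_I)+\chi(a-\one_I)\bigr)\ge|H|^2/400 .
\]
Let $f'(y)=|\{I\in H:y+\one_I\in B\}|$. Summing over the good points of $B$ gives
\[
\sum_y\chi(y)\bigl(f(y)+f'(y)\bigr)\ge|B||H|^2/800.
\]
Now $\sum f^2=\sum f'^2$, since both count the solutions of $a-a'=\one_I-\one_{I'}$ in $B^2\times H^2$. The Cauchy--Schwarz inequality and \eqref{eq:chi} give the result, with $c_0=10^{-8}$.
\end{proof}

Removing stars greedily would now split an antichain into $O(w\log n/n)$ parts (see Section~\ref{se:EI}). Petals of size two, and a fresh set of attributes for each order of magnitude of the remainder, remove the logarithm.

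\begin{lemma}\label{lem:partition}
There is an absolute constant $C$ such that, for all $m,n\ge2$ and every antichain of $[m]^n$, there is a graph $\Gamma$ on $N$, without edges if $n<20$, for which the antichain is a disjoint union of at most $Cw/n$ $\Gamma$-sunflowers.
\end{lemma}

\begin{proof}
A single point is a star. This settles the case of bounded $n$, so we suppose $n$ large.

There is one round for each integer $s\ge0$ with $8^{s+1}\le n$. Let $\ell_s$ be the power of $2$ satisfying
\[
\frac n{8(s+1)^2}<\ell_s\le\frac n{4(s+1)^2}.
\]
Then $\ell_s\ge n^{2/3}\ge4^s$ and $\sum_s2\ell_s<n$. Reserve pairwise disjoint sets $G^1_s,G^2_s\subset N$ of size $\ell_s$. Each edge of $\Gamma$ will join some $G_s^1$ to $G^2_s$. Round $s$ starts with at most $w/8^s$ remaining points and ends with at most $w/8^{s+1}$. To describe it, we drop the index $s$ and put $D=2^s$ and $\nu=\ell/D^2$.

First remove, as long as possible, stars with $\nu$ petals, all in $G^1$ or all in $G^2$. Let $B_0$ be what remains. For every $y\in\mathbb Z^n$, the bipartite graph
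\[
H_y=\bigl\{\{i,j\}:i\in G^1,\ j\in G^2,\ y-e_i-e_j\in B_0\bigr\}
\]
has all its degrees less than $\nu$.

Next, partition $G^1$ and $G^2$, independently and uniformly at random, into $\ell/D$ numbered parts of size $D$. Let $H^b$ be the complete bipartite graph between the two parts numbered $b$, and let $H=\bigcup_bH^b$, so that $|H|=\ell D$. Put
\[
Q=\sum_y\sum_b|H_y\cap H^b|^2 .
\]
This counts the triples $(a,I,I')$ such that $a\in B_0$, $I'\in H_{a+\one_I}$, and $I,I'$ lie in the same $H^b$. Fix $a$ and $I$, and condition on $I\in H$. The graph $H_{a+\one_I}$ contains $I$, at most $2\nu$ other edges meeting $I$, and at most $\ell\nu$ edges disjoint from $I$. So the expected number of choices for $I'$ is at most
\[
1+2\nu\,\frac D\ell+\ell\nu\Bigl(\frac D\ell\Bigr)^2\le4 .
\]
We may thus fix the partitions so that $Q\le4|B_0||H|$. We put the edges of $H$ in $\Gamma$.

Suppose that the current remainder $B\subseteq B_0$ has more than $w/(8D^3)$ points, hence at least $w/n$. Let $\mu$ be the maximum, over $y$, of the number of indices $b$ such that $y-\one_I\in B$ for some $I\in H^b$. Then $B$ contains a sunflower with $\mu$ members. With $f$ as in Lemma~\ref{lem:energy}, the Cauchy--Schwarz inequality gives $\sum f^2\le\mu Q$. Since $|B_0|\le w/D^3$, that lemma yields
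\[
\mu\ge c_0\sqrt{\ell/n}\;\frac{|B|^2|H|}{4w|B_0|}\ge\frac{c_0}{256}\sqrt{\ell/n}\;\nu .
\]
Remove this sunflower, and repeat until at most $w/(8D^3)$ points remain.

The stars removed first also have at least $\frac{c_0}{256}\sqrt{\ell/n}\,\nu$ members. So the number of sunflowers removed in round $s$ is at most
\[
\frac{256}{c_0D}\Bigl(\frac n\ell\Bigr)^{3/2}\frac wn=O\Bigl(\frac{(s+1)^3}{2^s}\Bigr)\frac wn .
\]
These numbers sum to $O(w/n)$. Fewer than $8w/n$ points survive the last round, and each is a star by itself.
\end{proof}

\subsection{A characterization with fewer profiles}

We now turn each sunflower into one profile. For \textsc{Electre}~III, petals of size two are obtained from the nonlinearity of \eqref{eq:sigma}.

\begin{lemma}\label{lem:profiles}
Let $\A$ be an up-set of $X=\prod_i[m_i]$. Suppose that $\A_*$ is a disjoint union of $k$ $\Gamma$-sunflowers, where $\Gamma$ has no edge if $n<20$. Then, both in Model $(E)$ and in \textsc{Electre}~III, there are an outranking relation $S$ on $\mathbb R^n$, depending only on the difference of its arguments, and $k$ profiles such that:
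\begin{enumerate}
\item[(a)] an element of $X$ outranks some profile iff it is in $\A$;
\item[(b)] no profile outranks an element of $\A$;
\item[(c)] no profile outranks another one.
\end{enumerate}
\end{lemma}

\begin{proof}
To a sunflower with data $y,J,z$ we associate the profile $p$ given by
\[
p_i=z_i+\delta_i\quad(i\in J),\qquad p_i=z_i-\tfrac12\quad(i\notin J),
\]
where the numbers $\delta_i\in(0,1/8)$ may depend on the sunflower. We shall arrange that
\begin{enumerate}
\item[(i)] for all $x,x'\in\mathbb R^n$, $x\rS x'$ implies $x_i\ge x'_i-1/8$ for all $i$;
\item[(ii)] for all $x\in\mathbb Z^n$ with $x\ge z$, we have $x\rS p$ iff $\Phi(x)$ is small.
\end{enumerate}

These properties suffice. By (i), an integer point that outranks $p$ dominates $z$, so (a) follows from (ii) and \eqref{eq:sun}. If $p\rS x$ with $x\in X$, then (i) gives $x\le z$, and $x_i<z_i$ for $i\notin J$. As $J\ne N$, the point $x$ is strictly below an element of $\A_*$, which proves (b). Finally, suppose that $p\rS p'$, where $p'$ comes from another sunflower, with data $y',J',z'$. By (i), $z\ge z'$, and $z_i>z_i'$ for $i\in J'\setminus J$. Hence $y\ge y'$. A member $a=y-\one_I$ of the first sunflower then satisfies $a\ge z'$ and $\{i\in J':a_i=z'_i\}\subseteq I$. By \eqref{eq:sun}, it dominates a member of the second. This is impossible for disjoint subsets of an antichain, which proves (c).

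\emph{Model $(E)$.} Let $S_i$ be the usual order $\ge$, let $x_i\mathrel{V_i}x'_i$ iff $x_i>x'_i+1/8$, and let $\F$ consist of the complements of the small sets. Then (i) and (ii) hold, whatever the $\delta_i$.

\emph{\textsc{Electre} III.} Take $qt_i=pt_i=0$, $vt_i=1/8$ and $\lambda=1/2$. If $\Gamma$ has no edge, take equal weights. Otherwise, take positive weights, within a factor $1.1$ of each other, such that $\omega_i=\omega_j$ iff $i$ and $j$ are in the same component of $\Gamma$; these weights are less than $1/10$. Property (i) holds, since a larger deficit gives $d_i=1>c$. Put $\varepsilon_i=1-8\delta_i$, which can be any number in $(0,1)$. For an integer point $x\ge z$, with $\Phi=\Phi(x)$ and $\omega=\sum_{i\in\Phi}\omega_i$, formula \eqref{eq:sigma} reads
\[
\sigma(x,p)=(1-\omega)\prod_{i\in\Phi}\min(1,\varepsilon_i/\omega).
\]
This does not increase when $\Phi$ grows. For (ii), it is therefore enough that it equal $1/2$ on each petal and be less than $1/2$ on each pair meeting two petals.

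For a star, take $\varepsilon_i=\omega_i/(2-2\omega_i)\le\omega_i$. The value on $\{i\}$ is $1/2$. The value on $\{i,j\}$ is at most $(1-\omega_i-\omega_j)\varepsilon_i/(\omega_i+\omega_j)<1/2$.

If the petals are edges, take $\varepsilon_i=\omega_i\sqrt{2/(1-2\omega_i)}$. Then $\varepsilon_i<1.6\,\omega_i<\omega_i+\omega_j$ for all $j$. Let $\psi(t)=2\ln t-\ln(1-t)$. The value $\sigma$ on $\{i,j\}$ satisfies
\[
\ln(2\sigma)=\tfrac12\psi(2\omega_i)+\tfrac12\psi(2\omega_j)-\psi(\omega_i+\omega_j).
\]
The function $\psi$ is strictly concave on $(0,1/2)$. So $\sigma=1/2$ when $\omega_i=\omega_j$, that is, when $\{i,j\}$ is a petal, and $\sigma<1/2$ otherwise.
\end{proof}

Our main result follows.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $\langle\A,\U\rangle$ be a twofold partition of a finite set $X=\prod_{i=1}^nX_i$, with at most $m$ levels on each attribute. Consider any one of Model $(E)$, Model $(F)$, \nTB-pc and \nTB-pd. The partition is linear iff it has a free representation in this model with at most
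\[
C\,\frac{w(m,n)}{n}=O\bigl(m^{n-1}n^{-3/2}\bigr)
\]
profiles. In Models $(E)$ and $(F)$, all coalitions in $\F$ can be taken to have at least $n-2$ attributes.
\end{theorem}

\begin{proof}
In each model, $S$ and $P$ are preserved when the first argument goes up, or the second goes down, in a weak order on each attribute. So \eqref{eq:pc} and \eqref{eq:pd} are monotone, each $\succsim_i$ contains a weak order, and the partition is linear.

Conversely, apply Lemmas~\ref{lem:partition} and~\ref{lem:profiles} to $\A_*$. By (c), the set of profiles is admissible. By (a) and (b), rule \eqref{eq:pc} yields $\A$. In Model $(E)$, the set $Y_i$ consists of $X_i$ and the $i$th coordinates of the profiles.

For the pd rule, apply the same lemmas to the image of $\U$ under the reflection $x_i\mapsto m_i-1-x_i$, and reflect the profiles back. Reflection reverses $S$, since $S$ depends only on differences. Hence an element of $X$ is outranked by some profile iff it is in $\U$, no element of $\U$ outranks a profile, and no profile outranks another one. Rule \eqref{eq:pd} then yields $\U$.
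\end{proof}

\subsection{Optimality}

With binary attributes, one profile suffices in Model $(E)$: take $(1,\dots,1)$ and let $\F$ describe $\A$. For all other values of $m$, the order obtained above is the right one.

\begin{theorem}\label{th:lower}
Uniformly in $m\ge3$ and $n\ge2$,
\[
K_{\rm free}(m,n)=\Theta(w/n)\qquad\text{and}\qquad K_{\rm int}(m,n)=\Theta(w).
\]
\end{theorem}

\begin{proof}
Only the lower bounds remain to be proved. On $X=[m]^n$, consider the $2^w$ linear partitions with $\A=B\cup\{x:\|x\|>h\}$, where $B\subseteq L$. As $m\ge3$, all attributes are influential.

Given a representation, order $X_i$ linearly, in agreement with $W_i$. For $t\in Y_i$ and $R\in\{V_i,P_i,S_i,U_i\}$, the set $\{x_i\in X_i:t\mathrel Rx_i\}$ is an initial segment of $X_i$ that grows with $t$. Call the vector of the four sizes the \emph{type} of $t$. The types form a chain in $\{0,\dots,m\}^4$. So there are at most $r$ of them, where $r=4m+1$ in the free case and $r=m$ in the internal case.

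Through these segments, $k$ profiles distinguish at most $4k+1$ levels. If $n=2$, then $w=m$, and $B=L$ gives $m$ levels, so that $k\ge(m-1)/4$. We now suppose $n\ge3$.

A \emph{frame} consists of $\F$ and, for each $i$, the order on $X_i$ and a nondecreasing list of length $r$ of all the types, with repetitions if necessary. There are at most $2^{2^n}(m!\,(m+1)^{4r})^n$ frames. By \eqref{eq:w}, this is less than $2^{w/10}$, except for finitely many pairs $(m,n)$, which we may ignore.

Fix a frame. A profile $p$ is described by a point of $[r]^n$, which determines the sets
\[
L^+_p=\{x\in L:x\rS p\}\quad\text{and}\quad L^-_p=\{x\in L:p\rP x\}.
\]
The first shrinks and the second grows as this point goes up. By \eqref{eq:pc}, $B=\bigcup_pL_p^+\setminus\bigcup_pL^-_p$. Partition $[r]^n$ into $\Lambda$ chains, with $\Lambda=(4m+1)^{n-1}$ in the free case and $\Lambda=w$ in the internal case.

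Suppose that there are at most $k$ profiles, where $0<k\le\Lambda$. The set of chains containing a profile can be chosen in at most $(e\Lambda/k)^k$ ways. Go through these $j\le k$ chains in a fixed order, adding the sets $L_p^+$ of each in turn. The sets available on one chain are nested, so each partial union is determined by the previous one and by its own size. Hence $\bigcup_pL^+_p$ is determined by a nondecreasing sequence of $j$ integers in $[0,w]$. There are $\binom{w+j}{j}\le(e(1+w/k))^k$ such sequences. The same holds for $\bigcup_pL_p^-$. The frame thus yields at most $2^{k\theta}$ sets $B$, where
\[
\theta=\log_2(e\Lambda/k)+2\log_2\bigl(e(1+w/k)\bigr).
\]
In the internal case, take $k=w/20$; then $\theta<18$. In the free case, take $k=w/(10n)$; then $\Lambda/k\le27n^{3/2}(13/3)^{n-1}$ by \eqref{eq:w}, so that $\theta\le9n$ for all $n\ge3$. In both cases $k\theta\le0.9w$. All frames together therefore yield fewer than $2^w$ sets $B$, and some partition needs more than $k$ profiles.
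\end{proof}

\subsection{Internal profiles}

With internal profiles, we can also find the constant: the representation of BMP may be both almost as large as possible and the only one.

\begin{theorem}\label{th:rigid}
Fix $m\ge3$ and let $n\to\infty$. There is a linear partition of $[m]^n$, with $|\A_*|=(1-o(1))w$, such that in each of its internal representations in Model $(E)$, $S$ is dominance and $\Pro=\A_*$. Hence $K_{\rm int}(m,n)=(1-o(1))\,w(m,n)$.
\end{theorem}

\begin{proof}
Put $M=m-1$. Implied constants may depend on $m$, and $n$ is large.

\emph{Step 1: the partition.} Let $\ell=\lceil3\log_{3/2}\ln n\rceil$ and $R=\lceil(m^2/3)^\ell\ln^2n\rceil$. Choose $R$ disjoint \emph{blocks} $Z\subset N$, each made of two halves $Z',Z''$ of size $\ell$. Their union $Z^*$ has size $(\ln n)^{O(1)}$. Each block has two \emph{holes},
\[
\{x:x=0\text{ on }Z',\ x\le1\text{ on }Z''\}\quad\text{and}\quad\{x:x\le1\text{ on }Z',\ x=0\text{ on }Z''\}.
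\]
For $i\in N$ and $1\le t\le M$, choose $T_{it}\subseteq N\setminus(Z^*\cup\{i\})$ so that $|T_{it}|\le n/3$ and $|T_{it}\setminus T_{i't'}|\ge n/6$ whenever $(i,t)\ne(i',t')$. By Hoeffding's inequality, random sets of density $1/4$ will do. With $r=\lfloor n/100\rfloor$, define further holes
\[
\mathcal H_{it}=\Bigl\{x:x_i<t,\ \sum_{j\in T_{it}}x_j\le r\Bigr\}.
\]
The union $\mathcal H$ of all holes is a down-set.

All but a proportion $e^{-\Omega(n)}$ of the points satisfy
\begin{equation}\label{eq:typ}
\sum_{j\in T_{it}}x_j>r\quad\text{for all }(i,t).
\end{equation}
The holes of the blocks contain a proportion at most $2R(2/m^2)^\ell=O(1/\ln n)$ of the vectors in $[m]^{Z^*}$. By \eqref{eq:w}, each such vector has $O(wm^{-|Z^*|})$ extensions to a point of $L$. Hence $|L\cap\mathcal H|=o(w)$.

Fix $\lfloor w/n\rfloor$ points of $L\setminus\mathcal H$, and let $\A$ be obtained from $\{x:\|x\|\ge h\}\setminus\mathcal H$ by deleting some of them. This gives $2^{\lfloor w/n\rfloor}$ up-sets, each with $(1-o(1))w$ minimal elements. The number of internal representations with at most $m^n/n^3$ profiles is at most
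\[
2^{2^n}\,2^{2m^2n}\,(m^n)^{m^n/n^3}=2^{o(w/n)}.
\]
We can therefore choose $\A$ so that \emph{every internal representation has more than $m^n/n^3$ profiles}.

The choice of the sets $T_{it}$ ensures that
\begin{equation}\label{eq:near}
\sum_{j\notin T_{it}}(M-x_j)\le3r\ \Longrightarrow\ \|x\|>h\text{ and }x\notin\mathcal H_{i't'}\text{ for all }(i',t')\ne(i,t).
\end{equation}
Let $a^{it}$ equal $t$ on $i$, $0$ on $T_{it}$ and $M$ elsewhere. Then $a^{it}\in\A$, by \eqref{eq:near}, and $a^{it}-e_i\in\U$. So every attribute has $m$ levels.

Now fix an internal representation. By what precedes, each $W_i$ is the natural order. Definition~\ref{def:E} then gives:
\begin{equation}\label{eq:mono}
\text{if }x\rS y\text{ and, for each }j,\ x'_j\ge y'_j\text{ or }x_j\le x'_j<y'_j\le y_j,\text{ then }x'\rS y'.
\end{equation}
In particular, $S$ contains dominance. Also, no element of $\U$ outranks $(M,\dots,M)$, since it would outrank all profiles and be acceptable.

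\emph{Step 2: the blocks.} Given a block $Z$, call $q_Z\in[m]^Z$ \emph{fragile} if there is $v_Z\le q_Z$, in neither hole of $Z$, such that no extension of $v_Z$ outranks any extension of $q_Z$. We claim that a proportion at least $\frac14(3/m^2)^\ell$ of the vectors are fragile.

If $V_i\ne\varnothing$ for some $i\in Z$, then $M\mathrel{V_i}0$. Fix $j\in Z\setminus\{i\}$. Every $q_Z$ with $q_i=q_j=M$ is fragile, with $v_Z=Me_j$. These vectors form a proportion $m^{-2}$, which is enough.

Suppose that there is no veto on $Z$, and let $i\in Z$. Then $P_i$ alone must tell the $m$ levels apart. If $M\mathrel{P_i}1$ fails, the levels $1,\dots,M$ differ only in whether they beat $0$. If $(M-1)\mathrel{P_i}0$ fails, the levels $0,\dots,M-1$ differ only in whether $M$ beats them. In either case $m=3$ and $P_i=\{(2,0)\}$; we call such an attribute \emph{flat}.

If $Z$ has no flat attribute, compare $(M,\dots,M)$ with the unacceptable point equal to $0$ on $Z$ and $M$ elsewhere. This shows that $N\setminus Z\notin\F$. Fix $j'\in Z'$ and $j''\in Z''$. Every $q_Z$ with all coordinates at least $M-1$ and $q_{j'}=q_{j''}=M$ is fragile, with $v_Z=e_{j'}+e_{j''}$. The proportion is $\frac14(4/m^2)^\ell$.

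Otherwise $m=3$. By symmetry, we may suppose that $Z'$ has $f$ flat attributes and that the set $Z^0$ of flat attributes of $Z''$ has at least $\max(f,1)$ elements. The unacceptable point equal to $0$ on $Z'$, $1$ on $Z''$ and $2$ elsewhere shows that $(N\setminus Z)\cup Z^0\notin\F$. Fix $j\in Z^0$. Every $q_Z$ with $q_j=2$ and $q_i\mathrel{P_i}0$ for all $i\in Z\setminus Z^0$ is fragile, with $v_Z=2e_j$. The proportion is at least $\frac13\,3^{-f}(2/3)^{2\ell-2f}\ge\frac13\,3^{-\ell}$. This proves the claim.

As the blocks are disjoint, the proportion of points of $[m]^n$ that are fragile on no block is at most $\exp(-\frac14\ln^2n)=o(n^{-3})$.

\emph{Step 3: $x\rS y$ implies $\sum_j\max(y_j-x_j,0)\le r$.} Suppose that $x,y$ violate this. Then $x_j<y_j$ for $\Omega(n)$ attributes $j\notin Z^*$. For $q\in[m]^n$, let $I(q)$ be the set of those among them for which $q_j=x_j$. All but a proportion $o(n^{-3})$ of the points $q$ satisfy \eqref{eq:typ}, have $|I(q)|>2\ell M$, and are fragile on some block $Z$. By Step~1, some profile $q$ has these three properties.

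Let $v$ equal the corresponding $v_Z$ on $Z$, and $q+\one_{I(q)}$ elsewhere. Then $q\rS v$ by \eqref{eq:mono}, while $v$ does not outrank $q$. So $q\rP v$, and $v\in\U$. But $q\in\A$, so $\|v\|>\|q\|\ge h$. Moreover, $v$ satisfies \eqref{eq:typ}, avoids the holes of $Z$, and agrees with $q$ on the other blocks. So $v\in\A$, a contradiction.

\emph{Step 4: $S$ is dominance.} Fix $i$. We show, by downward induction on $t\ge1$, that $x\rS y$ and $y_i\ge t$ imply $x_i\ge t$. This is vacuous for $t=M+1$. Let $t\le M$, and suppose that $x\rS y$ with $x_i<t\le y_i$.

The point $a^{it}$ outranks some profile $p$. By Step~3, $\sum_{j\in T_{it}}p_j\le r$. Since $p\in\A$, this forces $p_i\ge t$, and the induction hypothesis gives $p_i=t$. Let $u$ equal $t-1$ on $i$, $p$ on $T_{it}$ and $M$ elsewhere. Then $u\in\mathcal H_{it}\subseteq\U$, although $u\rS p$ by \eqref{eq:mono}. So $q\rP u$ for some profile $q$.

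By Step~3, $\sum_{j\notin T_{it}}(M-q_j)\le r+M$. Hence we can lower $q$ by a total of $r+1$ on attributes outside $T_{it}\cup Z^*\cup\{i\}$, obtaining a point $v$. Like $q$, this point avoids $\mathcal H_{it}$ and the holes of the blocks. So $v\in\A$, by \eqref{eq:near}. But $q\rS v$ and, by Step~3, $v$ does not outrank $q$. Thus $q\rP v$, a contradiction.

So $S$ is dominance, and $\Pro$ is an antichain contained in $\A$. Each element of $\A_*$ dominates a profile, and hence is one. It follows that $\Pro=\A_*$.
\end{proof}

\section{Remarks and extensions}\label{se:ext}

\subsection{The \textsc{Electre} I relation}\label{se:EI}

The family $\F$ of Lemma~\ref{lem:profiles} need not come from additive weights. It does when $\Gamma$ has no edge: we then have the \textsc{Electre}~I relation with equal weights and $\lambda=1-1/n$. With this single relation, every linear partition has a free representation, pc or pd, with $O(w\log n/n)$ profiles.

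Indeed, for large $n$, apply Lemma~\ref{lem:energy} with $D=\ell=\lfloor(n-1)/2\rfloor$. Since $\sum f=|B|\ell^2$, some $y$ has $f(y)=\Omega(|B|\ell^2/w)$. The edges counted by $f(y)$ have a vertex of degree at least $f(y)/\ell$. So every antichain $B$ with $|B|\ge w/n$ contains a star with $\Omega(n|B|/w)$ members. After $O(w\log n/n)$ removals of such stars, fewer than $w/n$ points remain, and Lemma~\ref{lem:profiles} applies.

\subsection{Pseudo-disjunctive \nTB{} with internal profiles}

With free profiles, linearity characterizes \nTB-pd, by Theorem~\ref{th:main}. With internal profiles it does not, even for binary attributes.

\begin{proposition}\label{prop:pd}
For large $n$, some linear partition of $\{0,1\}^n$ has no internal representation in \nTB-pd. Hence, with internal profiles, \nTB-pd is equivalent neither to Model $(E)$ nor to Model $(F)$.
\end{proposition}

\begin{proof}
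Identify an alternative with its set of zero coordinates. Given a graph on $N$, let $\A$ consist of its edges and the sets with at most one element. This partition is linear. All attributes are influential, unless the graph consists of one vertex joined to all others and has no further edge. We thus have $2^{\binom n2}-n$ partitions, and we show that only $2^{O(n\log n)}$ of them are representable.

In a representation, monotonicity forces $g_i(1)>g_i(0)$. So $\sigma(x,y)$ depends only on $x\setminus y$. Let $\Delta$ be the family of sets $I$, $|I|\le2$, for which this value is at least $\lambda$. Let $c_i,d_i$ be the indices for the comparison of $0$ with $1$ on attribute $i$, and put $\alpha_i=\omega_i(1-c_i)$ and $\alpha_I=\sum_{i\in I}\alpha_i$. By \eqref{eq:sigma}, $I\in\Delta$ iff
\[
(1-\alpha_I)\prod_{i\in I'}(1-d_i)\ge\lambda\,\alpha_I^{|I'|}\quad\text{for all }I'\subseteq I.
\]
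Thus $\Delta$ is determined by the signs of $O(n^2)$ polynomials of degree at most $3$ in $2n+1$ variables. By Warren's theorem, $s\ge v$ real polynomials of degree at most $d$ in $v$ variables have at most $(8eds/v)^v$ sign patterns in $\{-,0,+\}^s$ (Warren, 1968; Alon, 1995). So there are $2^{O(n\log n)}$ possible families $\Delta$.

Profiles are acceptable, so they have at most two elements. For $|Z|\le1$, split the family $\{p\setminus Z:Z\subseteq p\in\Pro\}$ into $\mathcal G_Z^+$, its part in $\Delta$, and $\mathcal G^-_Z$, the rest. Let $|x|=2$. Taking $Z=p\cap x$, we see that $p\rP x$ for some profile $p$ iff there is $Z\subsetneq x$ such that $x\setminus Z\notin\Delta$ and some member of $\mathcal G^+_Z$ is disjoint from $x$. Likewise, $x\rP p$ for some $p$ iff there is $Z\subsetneq x$ such that $x\setminus Z\in\Delta$ and some member of $\mathcal G_Z^-$ is disjoint from $x$.

For this purpose, each of these $2(n+1)$ families can be replaced by at most seven of its members. Keep one member; for each element $i$ of it, keep one member avoiding $i$; for each element $j$ of the latter, keep one member avoiding $i$ and $j$ (whenever such members exist). A pair disjoint from some member is then disjoint from a member that was kept. So the graph is determined by $\Delta$ and $O(n)$ sets of size at most two, which gives the announced count.

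Finally, every linear partition of $\{0,1\}^n$ has an internal representation in Models $(E)$ and $(F)$: take the profile $(1,\dots,1)$ and let $\F$ describe $\A$, as in Bouyssou et al.\ (2025).
\end{proof}

\section{Discussion}\label{se:disc}

\subsection{Summary}

Linearity still characterizes Model $(E)$ when the number of profiles is capped, provided the cap is high enough. For $m\ge3$, the lowest such cap has order $m^{n-1}n^{-3/2}$ with free profiles and order $m^{n-1}n^{-1/2}$ with internal ones. Requiring the profiles to be alternatives has no effect on the characterization of BMP, but it costs a factor of order $n$ in the size of the representation. For the pseudo-disjunctive method, it changes the set of partitions that can be obtained.

\subsection{Future research}

Theorem~\ref{th:main} concerns orders of magnitude. The constant given by our proof is much too large to yield a saving for the numbers of criteria met in applications, and the best constant is unknown. Our lower bounds apply to Model $(E)$, and hence to the \textsc{Electre}~I relation, for which a factor $\log n$ separates the two bounds on free profiles. They do not apply to the \textsc{Electre}~III relation, with which fewer profiles might suffice. Scales of very different lengths and more than two categories also remain to be studied.

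\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item N.~Alon (1995). Tools from higher algebra. In \emph{Handbook of Combinatorics}, Elsevier, 1749--1783.
\item I.~Anderson (1987). \emph{Combinatorics of Finite Sets}. Oxford University Press.
\item D.~Bouyssou and T.~Marchant (2007). An axiomatic approach to noncompensatory sorting methods in MCDM, I: The case of two categories. \emph{European Journal of Operational Research} 178, 217--245.
\item D.~Bouyssou, T.~Marchant and M.~Pirlot (2022). A note on ELECTRE TRI-nB with few limiting profiles. \emph{4OR}, doi:10.1007/s10288-021-00485-y.
\item D.~Bouyssou, T.~Marchant and M.~Pirlot (2023). A theoretical look at ELECTRE TRI-nB and related sorting models. \emph{4OR} 21; arXiv:2008.09484.
\item D.~Bouyssou, T.~Marchant and M.~Pirlot (2025). ELECTRE TRI-nB, pseudo-disjunctive: axiomatic and combinatorial results. \emph{Theory and Decision}, doi:10.1007/s11238-025-10034-2; arXiv:2410.18443.
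\item N.\,G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk (1951). On the set of divisors of a number. \emph{Nieuw Archief voor Wiskunde} 23, 191--193.
\item E.~Fern\'andez, J.\,R.~Figueira, J.~Navarro and B.~Roy (2017). ELECTRE TRI-nB: A new multiple criteria ordinal classification method. \emph{European Journal of Operational Research} 263, 214--224.
\item W.\,M.~Goldstein (1991). Decomposable threshold models. \emph{Journal of Mathematical Psychology} 35, 64--79.
\item B.~Gunby, X.~He, B.~Narayanan and S.~Spiro (2022). Antichain codes. arXiv:2212.08406.
\item M.~Olsen (2017). On covering codes and upper bounds for the dimension of simple games. \emph{Proceedings of the AAAI Conference on Artificial Intelligence} 31.
\item B.~Roy and D.~Bouyssou (1993). \emph{Aide multicrit\`ere \`a la d\'ecision: m\'ethodes et cas}. Economica.
\item H.\,E.~Warren (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the American Mathematical Society} 133, 167--178.
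\end{list}

\end{document}
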